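# A one-inequality proof of Larson's theorem on non-self-dual fusion categories of rank four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larson proved that a pseudo-unitary fusion category of rank four with a non-self-dual simple object has one of seven Grothendieck rings. We deduce the whole theorem from one inequality. If the dimensions in a spherical fusion category generate a real quadratic field of discriminant $\Delta$, then the global dimension $D$ and its conjugate $D'$ satisfy $(1/D-1/D')^2\le 1/\Delta$. We prove this directly by averaging a sum of squares over a Galois group. No table of central objects and no estimate for sums of roots of unity is needed.

## 1. Introduction

We work over $\mathbb C$. Consider two families of commutative based rings with basis $1,X,Y,Z$, where $X^*=Z$ and $Y^*=Y$, indexed by integers $e,c\ge0$:

$$
\begin{aligned}
K_1(e):\quad &X^2=Z, && XZ=1, && XY=Y, && Y^2=1+X+eY+Z;\\
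K_2(c):\quad &X^2=cX+Y+cZ, && XZ=1+cX+cZ, && XY=Z, && Y^2=1.
\end{aligned}
$$

The remaining products follow by duality.

**Theorem 1.** *Let $\mathcal C$ be a spherical fusion category of rank four with exactly two self-dual simple objects. Then its Grothendieck ring is $K_1(e)$ with $e\in\{0,2,3,6\}$, or $K_2(c)$ with $c\in\{0,1,2\}$.*

Every pseudo-unitary fusion category has a spherical structure [ENO, Proposition 8.23], so this contains Larson's theorem [L, Theorem 1.1]. In her list, $K_1(0)$, $K_1(2)$, $K_1(3)$ and $K_2(0)$ appear as the Grothendieck rings of the Tambara–Yamagami category of $\mathbb Z/3\mathbb Z$, of $\operatorname{Rep}(A_4)$, of the Izumi–Xu category and of $\operatorname{Rep}(\mathbb Z/4\mathbb Z)$.

The proof rests on the following inequality.

**Proposition 2.** *Let $\mathcal C$ be a spherical fusion category whose dimensions generate a real quadratic field of discriminant $\Delta$. Let $D$ be its global dimension and $D'$ the Galois conjugate of $D$. Then*

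$$\left(\frac1D-\frac1{D'}\right)^2\le\frac1\Delta .$$

### Previous work

Larson's proof has three stages.

1. She parametrizes the based rings by solving Diophantine equations, and uses Ostrik's pseudo-unitary inequality [O, Theorem 2.21] to reduce to the two families.
2. For each family she decomposes the induced objects in the Drinfeld center and computes twists.
3. She proves three lower bounds on the lengths of sums of roots of unity by a case analysis of Galois orbits, and applies them to the twists.

Edie-Michell, Izumi and Penneys [EIP] later excluded $K_2(2)$ for unitary categories. Dong, Palcoux and Plessis [DPP] classified the Grothendieck rings of all pivotal fusion categories of rank four. They exclude $K_2(2)$ in that generality, but they invoke Larson's theorem to bound the non-self-dual case. They also obtain obstructions by evaluating nonnegative trigonometric polynomials, including $|1+z+\dots+z^m|^2$, on twists.

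Schopieray, Wang and Yu [SWY] proved that a near-group category of type $G+k|G|$ satisfies $k^2\Delta\le |G|(k^2|G|+4)$. This conductor bound is the near-group case of Proposition 2, and it can replace Larson's estimates for $K_1(3k)$. They derive it from Schopieray's theory of the dimension block [S], which concerns the modular data of the center.

### What is new

The contribution of this paper is the simpler proof. The classification is known, also for spherical categories [DPP]. I make no priority claim for Proposition 2 itself. It may well be contained in [S], which I have not been able to consult in full.

Even with the recent results, a proof assembled from the literature uses Larson's parametrization and reduction, followed by a separate obstruction for each family. The present proof simplifies this in three ways.

- **One obstruction suffices.** Proposition 2 gives the reduction to two families and the bounds in both families.
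- **The obstruction has a short direct proof.** Its main input is that the $n$-th Frobenius–Schur indicator lies in the $n$-th cyclotomic field. It uses neither the $S$-matrix nor the modular group, and it replaces stages 2 and 3 above.
- **One orthogonality relation replaces the Diophantine parametrization** in stage 1.

Galois averaging of twist identities is already used in [L], and the sum of squares in Section 3 is the Fejér kernel, used with different weights in [DPP]. No result of [L], [DPP], [S] or [SWY] is assumed. Section 5 adds a short exclusion of $K_2(2)$, which is not needed for Theorem 1.

## 2. Standard facts

Let $\mathcal C$ be a spherical fusion category with Grothendieck ring $K$. The letter $b$ runs over the simple objects of $\mathcal C$. Their dimensions are $d_b=d_{b^*}$, and $D=\sum_b d_b^2$.

The letter $V$ runs over the simple objects of the center $\mathcal Z(\mathcal C)$. Write $[V:b]$ for the multiplicity of $b$ in the underlying object of $V$, so that $d_V=\sum_b[V:b]\,d_b$. The twist $\theta_V$ is a root of unity by Vafa's theorem [EGNO, §8.18]. Put $\zeta_n=e^{2\pi i/n}$.

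**(A) Characters** ([EGNO, Chapter 3], [O, §2.3]). The algebra $K\otimes\mathbb C$ is semisimple. A *character* is a unital ring homomorphism $\chi:K\to\mathbb C$. Its values are algebraic integers, and

$$\chi(b^*)=\overline{\chi(b)},\qquad |\chi(b)|\le\operatorname{FPdim}(b).$$

Distinct characters $\chi,\psi$ are orthogonal: $\sum_b\chi(b)\overline{\psi(b)}=0$. The *formal codegree* of $\chi$ is $f_\chi=\sum_b|\chi(b)|^2$. If $K$ is commutative, then $\sum_\chi 1/f_\chi=1$.

**(B) Indicators.** For $n\ge0$ put

$$\nu_n(b)=\sum_V[V:b]\,\frac{d_V}{D}\,\theta_V^{\,n}.$$

Then $\nu_0(b)=d_b$, because the object of the center induced from $b$ has dimension $Dd_b$ [ENO, Proposition 5.4]. For $n\ge1$, the number $\nu_n(b)$ is the $n$-th Frobenius–Schur indicator [NS2, Theorem 4.1]. It is the trace of an operator on $\operatorname{Hom}(\mathbf 1,b^{\otimes n})$ whose $n$-th power is the identity [NS1, Theorem 5.1]. In particular, $\nu_n(b)\in\mathbb Q(\zeta_n)$.

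**(C) Objects attached to characters** ([O, Theorems 2.5 and 2.13]). For each character $\chi$ there is a simple object of $\mathcal Z(\mathcal C)$ with twist $1$ and dimension $D/f_\chi$. Distinct characters give non-isomorphic objects.

These general facts all predate [L], whose proof also uses the indicator formula and (C).

We also need two textbook facts about cyclotomic fields. First, $\mathbb Q(\zeta_m)\cap\mathbb Q(\zeta_n)=\mathbb Q(\zeta_{\gcd(m,n)})$. Second, the real quadratic field of discriminant $\Delta$ lies in $\mathbb Q(\zeta_n)$ if and only if $\Delta\mid n$. The three smallest such discriminants are $5$, $8$ and $12$, belonging to $\mathbb Q(\sqrt5)$, $\mathbb Q(\sqrt2)$ and $\mathbb Q(\sqrt3)$.

## 3. Proof of Proposition 2

Let a prime denote conjugation in $\mathbb Q(\sqrt\Delta)$. The map $b\mapsto d_b'$ is a character different from $b\mapsto d_b$, and its formal codegree is $D'$. By (A), $\sum_b d_bd_b'=0$. By (C), there is a simple central object $A$ with $\theta_A=1$ and $d_A=D/D'$. We may assume $D\ne D'$, so that $A\not\cong\mathbf 1$.

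Put

$$u_b=\frac{d_b}{D}-\frac{d_b'}{D'},\qquad u_V=\frac{d_V}{D}-\frac{d_V'}{D'}=\sum_b[V:b]\,u_b .$$

These numbers are rational multiples of $\sqrt\Delta$, so each $u_V^2$ is a nonnegative rational number. Moreover,

$$u_{\mathbf 1}=-u_A=\frac1D-\frac1{D'}. \tag{1}$$

We study the moments $M_n=\sum_V u_V^2\,\theta_V^{\,n}$ for $n\in\mathbb Z$.

Choose $N$ divisible by $\Delta!$ and by the orders of all the twists. Let $\Gamma=\operatorname{Gal}(\mathbb Q(\zeta_N)/\mathbb Q)$, and let

$$\tau(w)=\frac1{|\Gamma|}\sum_{g\in\Gamma}g(w)$$

be the Galois average. Choose $\sigma\in\Gamma$ with $\sigma(\sqrt\Delta)=-\sqrt\Delta$, and choose $a\ge1$ coprime to $N$ with $\sigma(\zeta_N^a)=\zeta_N$. For $n\ge0$, the definition of $\nu_{an}(b)$ gives

$$\sigma\bigl(\nu_{an}(b)\bigr)=\sum_V[V:b]\,\frac{d_V'}{D'}\,\theta_V^{\,n}.$$

Expanding one factor $u_V$ in $M_n$, we obtain

$$M_n=\sum_b u_b\sum_V[V:b]\,u_V\,\theta_V^{\,n}=\sum_b u_b\Bigl(\nu_n(b)-\sigma\bigl(\nu_{an}(b)\bigr)\Bigr). \tag{2}$$

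For $n=0$, this and $\sum_b d_bd_b'=0$ give

$$M_0=\sum_b\left(\frac{d_b}{D}-\frac{d_b'}{D'}\right)(d_b-d_b')=2. \tag{3}$$

Now let $0<n<\Delta$. By (B), $\nu_n(b)\in\mathbb Q(\zeta_n)$. Since $\gcd(an,N)=n$, we also have

$$\nu_{an}(b)\in\mathbb Q(\zeta_{an})\cap\mathbb Q(\zeta_N)=\mathbb Q(\zeta_n).$$

This field is stable under $\sigma$, so (2) shows that $M_n\in\sqrt\Delta\cdot\mathbb Q(\zeta_n)$. As $\sqrt\Delta\notin\mathbb Q(\zeta_n)$, some element of $\Gamma$ fixes $\zeta_n$ and negates $\sqrt\Delta$. That element negates $M_n$. Since also $M_{-n}=\overline{M_n}$, we conclude that

$$\tau(M_n)=0\qquad(0<|n|<\Delta). \tag{4}$$

Finally, apply $\tau$ to the identity

$$\sum_V u_V^2\,\bigl|1+\theta_V+\dots+\theta_V^{\Delta-1}\bigr|^2=\sum_{i,j=0}^{\Delta-1}M_{i-j}.$$

By (3) and (4), the right side has average $2\Delta$. Every term on the left has nonnegative average, because an element of $\Gamma$ fixes $u_V^2$ and replaces $\theta_V$ by another root of unity. By (1), the terms $V=\mathbf 1$ and $V=A$ each equal $\Delta^2(1/D-1/D')^2$. Therefore

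$$2\Delta^2\left(\frac1D-\frac1{D'}\right)^2\le2\Delta. \qquad\blacksquare$$

## 4. Proof of Theorem 1

Let $K$ have basis $1,X,Y,Z$, with $X^*=Z$ and $Y^*=Y$.

### Step 1. The characters

The semisimple algebra $K\otimes\mathbb C$ has dimension four and has the one-dimensional representation $\operatorname{FPdim}$. It is therefore isomorphic to $\mathbb C^4$.

A character $\chi$ is real exactly when $\chi(X)=\chi(Z)$. Since $X\ne Z$, some character $\psi$ is not real. Non-real characters come in conjugate pairs. So the four characters are $\psi$, $\bar\psi$, and two real ones, $\chi_1=\operatorname{FPdim}$ and $\chi_2$. Denote their formal codegrees by $\gamma,\gamma,f_1,f_2$. By (A),

$$\gamma\le f_1,\qquad \frac1{f_1}+\frac1{f_2}+\frac2\gamma=1. \tag{5}$$

Galois conjugation permutes the characters and preserves the condition $\chi(X)=\chi(Z)$. Hence it preserves each of the pairs $\{\chi_1,\chi_2\}$ and $\{\psi,\bar\psi\}$. It follows that the algebraic integers

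$$x=\psi(X)+\bar\psi(X),\qquad y=\psi(Y)=\bar\psi(Y),\qquad t=\psi(X)\bar\psi(X)$$

lie in $\mathbb Z$. Orthogonality of $\psi$ and $\bar\psi$ reads $0=\sum_b\psi(b)^2=1+y^2+x^2-2t$. Thus

$$2t=1+x^2+y^2,\qquad \gamma=1+y^2+2t=2+x^2+2y^2. \tag{6}$$

In particular, $x+y$ is odd.

### Step 2. The bound $\gamma<8$

We claim that $1/f_2-1/f_1<1/2$.

If $\chi_2$ is rational-valued, then $f_2$ is an integer, and $f_2>1$ by (5). The claim follows.

Otherwise $\chi_1$ and $\chi_2$ are Galois conjugate, and the values of each generate the same real quadratic field. The dimension character is one of them, because $d_X=d_Z$. So $\{D,D'\}=\{f_1,f_2\}$, and Proposition 2 gives $1/f_2-1/f_1\le1/\sqrt5<1/2$.

Now (5) yields

$$1<\frac12+\frac2{f_1}+\frac2\gamma\le\frac12+\frac4\gamma,$$

so $\gamma<8$. By (6), $x^2+2y^2<6$ with $x+y$ odd. Hence $(x,y)=(\pm1,0)$ or $(0,\pm1)$, and in both cases $t=1$.

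### Step 3. The two families

The coefficient of $1$ in a product of three basis elements is unchanged by permuting them or by dualizing all three. So there are nonnegative integers $c,e,l,p,q,r$ with

$$
\begin{aligned}
X^2&=pX+lY+cZ, & XZ&=1+pX+qY+pZ,\\
XY&=qX+rY+lZ, & Y^2&=1+rX+eY+rZ.
\end{aligned}
$$

We apply $\psi$ to these equations.

*Suppose $(x,y)=(\pm1,0)$.* The equation for $XZ$ gives $p=0$. The real part of the equation for $XY$ gives $q+l=0$, so $q=l=0$. Thus $XZ=1$, and $X$ and $Z$ have Frobenius–Perron dimension $1$. Then $X^2=cZ$ and $XY=rY$ force $c=r=1$. Hence $K=K_1(e)$.

*Suppose $(x,y)=(0,\pm1)$.* Then $\psi(X)=\pm i$. The equations for $XZ$ and $Y^2$ give $q=e=0$. The real part of the equation for $XY$ gives $r=0$. The equation for $X^2$ gives $p=c$ and $ly=-1$, so $l=1$. Hence $K=K_2(c)$.

### Step 4. The family $K_1(e)$

Here $d_X=d_Z=1$, since $d_X$ is a real cube root of $1$. The number $\delta=d_Y$ satisfies $\delta^2=e\delta+3$. If $\delta$ is rational, it is an integer dividing $3$, and then $e=2$.

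Otherwise $\delta+\delta'=e$ and $\delta\delta'=-3$, so

$$D=3+\delta^2=\delta(\delta-\delta'),\qquad \frac D{D'}=-\frac{\delta}{\delta'}=\frac{\delta^2}3=1+\frac e3\,\delta .$$

By (C), $D/D'$ is the dimension of an object, so it lies in $\mathbb Z+\mathbb Z\delta$. Hence $e=3k$ for an integer $k\ge0$. (This divisibility argument is as in [L, §4].)

The dimensions generate $\mathbb Q(\sqrt{9k^2+12})$. The prime $3$ divides $9k^2+12$ exactly once, so this field is neither $\mathbb Q(\sqrt5)$ nor $\mathbb Q(\sqrt2)$. Thus $\Delta\ge12$, and Proposition 2 gives

$$\frac1{12}\ge\left(\frac1D-\frac1{D'}\right)^2=\left(\frac{1/\delta+1/\delta'}{\delta-\delta'}\right)^2=\frac{k^2}{9k^2+12}.$$

So $k^2\le4$. Altogether, $e\in\{0,2,3,6\}$.

### Step 5. The family $K_2(c)$

Assume $c\ge1$. The number $\delta=d_X=d_Z$ satisfies $\delta^2=2c\delta+1$. It is irrational, because $c^2+1$ is not a square. We have $\delta+\delta'=2c$, $\delta\delta'=-1$ and

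$$D=2+2\delta^2=2\delta(\delta-\delta').$$

Since $\Delta\ge5$, Proposition 2 gives

$$\frac15\ge\left(\frac1D-\frac1{D'}\right)^2=\left(\frac{1/\delta+1/\delta'}{2(\delta-\delta')}\right)^2=\frac{c^2}{4c^2+4}.$$

So $c^2\le4$. This completes the proof of Theorem 1. $\blacksquare$

## 5. Removing the seventh ring

For completeness we recover the known exclusion of $K_2(2)$. The argument is an instance of the bound for non-self-dual objects in [DPP, §3].

**Proposition 3.** *The ring $K_2(2)$ has no pseudo-unitary categorification.*

*Proof.* Suppose it has one, and use the spherical structure with positive dimensions. Then $d_Y=1$, $\delta=2+\sqrt5$, $\delta^2=1+4\delta$ and $D=4+8\delta$. By (6), $\gamma=4$.

By (C), there are three distinct simple central objects of twist $1$, with dimensions

$$D/D'=1+4\delta,\qquad D/4=1+2\delta,\qquad D/4=1+2\delta.$$

Put $m_V=[V:X]+[V:Z]$. Since $\delta$ is irrational, these objects have $m_V=4,2,2$ respectively.

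For $b\in\{X,Z\}$, both $\operatorname{Hom}(\mathbf 1,b)$ and $\operatorname{Hom}(\mathbf 1,b\otimes b)$ vanish, so $\nu_1(b)=\nu_2(b)=0$. Expanding the square and using (B), we get

$$\sum_V m_V\,d_V\,|1+\theta_V+\theta_V^2|^2=3D(d_X+d_Z)=48+216\,\delta .$$

Every term is nonnegative. But the three objects above already contribute

$$9\bigl(4(1+4\delta)+4(1+2\delta)\bigr)=72+216\,\delta,$$

a contradiction. $\blacksquare$

The other six rings have unitary categorifications; see [DPP, Table 1] for references to the constructions.

## References

[DPP] J. Dong, S. Palcoux and A. Plessis, *Classifying Grothendieck rings of pivotal fusion categories of rank four*, arXiv:2609.33272.

[EGNO] P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, *Tensor Categories*, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

[EIP] C. Edie-Michell, M. Izumi and D. Penneys, *Classification of $\mathbb Z/2\mathbb Z$-quadratic unitary fusion categories*, arXiv:2108.01564.

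[ENO] P. Etingof, D. Nikshych and V. Ostrik, *On fusion categories*, Ann. of Math. 162 (2005), 581–642.

[L] H. Larson, *Pseudo-unitary non-self-dual fusion categories of rank 4*, J. Algebra 415 (2014), 184–213; arXiv:1401.1879.

[NS1] S.-H. Ng and P. Schauenburg, *Higher Frobenius–Schur indicators for pivotal categories*, Contemp. Math. 441 (2007), 63–90.

[NS2] S.-H. Ng and P. Schauenburg, *Frobenius–Schur indicators and exponents of spherical categories*, Adv. Math. 211 (2007), 34–71.

[O] V. Ostrik, *Pivotal fusion categories of rank 3*, Mosc. Math. J. 15 (2015), 373–396; arXiv:1309.4822.

[S] A. Schopieray, *The dimension block of a spherical fusion category*, arXiv:2609.35287.

[SWY] A. Schopieray, Y. Wang and Z. Yu, *Stretched near-groups*, arXiv:2611.11240.
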